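\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amssymb,amsmath}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\C}{\mathcal{C}_{\mathrm{CDMA}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{The Capacity Region of Multi-Code CDMA Systems: A Layered Equivalence Result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The entire capacity region of a synchronous multi-code CDMA system with optimized signature sequences is determined, for arbitrary individual powers, limits on the numbers of codes, and noise covariance.
Yun and Cho showed that, in white noise, this system has the same maximum sum rate as an FDMA system with per-user bandwidth limits.
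We show that the equivalence holds for all rate tuples once the FDMA bandwidths are allowed to vary with the power level.
Every point of the region is attained by one fixed set of real sequences, so the region is convex without time sharing, and its boundary is given by a greedy rule.
No code obeying the same average limits on power and signal dimension does better.
Finally, symbol asynchronism, which leaves the maximum sum rate unchanged, can strictly shrink the region.
\end{abstract}

%=====================================================================
\section{Introduction}
%=====================================================================

\IEEEPARstart{I}{n} code-division multiple-access (CDMA), each user is confined to the span of its signature sequences.
When there are more sequences than chips per symbol, the choice of these subspaces decides which users interfere and how strongly.
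The basic information-theoretic question is which rate tuples can be supported, by some choice of sequences, when the power of each user is given.
This paper answers that question for the symbol-synchronous Gaussian multiple-access channel (MAC).

In \cite{RM}, Rupf and Massey find the maximum sum rate for equal powers and one sequence per user.
Viswanath and Anantharam treat unequal powers in \cite{VA99} and colored noise in \cite{VA02}.
The underlying optimization of the received spectrum is also solved in frame theory \cite{MRS}, \cite{FMP}.
In \cite{LUE}, it is shown that symbol asynchronism does not change the maximum sum rate in white noise.

In \cite{Guess}, Guess minimizes the total power needed for given rates and obtains the capacity region under a constraint on the \emph{total} power, with and without multi-dimensional signaling.
The sum-power and the sum-rate problems are studied further in \cite{SP} and, for colored noise, in \cite{PS}.
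Weighted sums of rates are considered in \cite{MVH} in a study of the loss caused by spreading.

The closest work is that of Yun and Cho \cite{YC}, where user $k$ has power $p_k$ and at most $\bar n_k$ sequences of length $N$.
Their main theorem \cite[Theorem~1]{YC} states that the maximum sum rate in white noise equals that of a restricted frequency-division multiple-access (FDMA) system, in which user $k$ may occupy at most a fraction $\bar n_k/N$ of the band.
In the exact solutions above, either the rates or the powers are summed over the users.
To our knowledge, the region with both prescribed individually has not been characterized, even for single-code systems in white noise.

In this paper, we find that region.
Let $M(z)$ be the number of eigenvalues of the noise covariance that are at most $z$.
Theorem~\ref{thm:main} shows that nonnegative rates $R_1,\dots,R_K$ [nats/chip] are supported by some choice of sequences if and only if there are functions $x_k$ on $(0,\infty)$ such that, for all $k$ and $z$,
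\begin{gather*}
0\le x_k(z)\le \bar n_k,\qquad \sum_{j=1}^K x_j(z)\le M(z),\\
\frac1N\int_0^\infty x_k(z)\,dz\le p_k,\qquad R_k\le\frac1{2N}\int_0^\infty \frac{x_k(z)}{z}\,dz .
\end{gather*}
Thus, a nonconvex matrix problem reduces to scalar linear constraints, which describe one restricted FDMA system at each power level $z$.
The theorem of Yun and Cho is the case of white noise and the sum rate.
We also show that the same region bounds all codes with the same average signal dimensions (Theorem~\ref{thm:dim}).
In contrast, asynchronous systems, and systems built on a common orthogonal basis, can fail to attain it (Theorem~\ref{thm:async}).

Several tools are borrowed.
Slicing by power level and the marginal utilities are due to Tse and Hanly \cite{TH}, and virtual users are used in \cite{Guess} and \cite{YC}.
Sequences are built from interlacing spectra in \cite{SP}, \cite{CFMPS}, and \cite{FMP}, and paths of such spectra are lifted to paths of frames in \cite{CMS}.
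The new steps are the passage between layered allocations and spectra, and an uncrossing procedure that produces a single set of sequences meeting all $2^K-1$ rate constraints at once.

Section~\ref{sec:model} formulates the problem, and Section~\ref{sec:fdma} studies the layered FDMA system.
Section~\ref{sec:cdma} proves the equivalence and its extensions.
Section~\ref{sec:num} works out an example, and Section~\ref{sec:con} concludes.

%=====================================================================
\section{Signal Model and Problem Formulation}\label{sec:model}
%=====================================================================

There are $K$ users, and the processing gain is $N$.
In each symbol interval, the receiver observes
\begin{equation}
y=\sum_{k=1}^K S_kd_k+w\in\mathbb R^N ,
\end{equation}
where the columns of the real $N$-by-$\bar n_k$ matrix $S_k$ are the signature sequences of user $k$, and $d_k$ is its data vector.
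The noise $w\sim\mathcal N(0,W)$ is independent from interval to interval, and $W$ has eigenvalues $\sigma_1^2\ge\dots\ge\sigma_N^2>0$.
The model of \cite{YC} has $W=\sigma^2I$.

Logarithms are natural.
We use the energy per symbol $E_k\triangleq Np_k>0$ and the normalized rate $r_k\triangleq2NR_k$.
We write $[k]=\{1,\dots,k\}$ and $r(A)=\sum_{k\in A}r_k$, and inequalities between vectors are componentwise.
The sequences and the stream powers of user $k$ matter only through the covariance $Q_k$ of $S_kd_k$.

\begin{definition}
A design is a tuple $Q=(Q_k)_k$ of real positive semi-definite $N$-by-$N$ matrices with $\rank Q_k\le\bar n_k$ and $\tr Q_k\le E_k$ for all $k$.
\end{definition}

For $A\subseteq[K]$, let $Q_A=\sum_{k\in A}Q_k$ and
\begin{equation}
f_Q(A)\triangleq\log\det(W+Q_A)-\log\det W .
\end{equation}
The rates supported by the design $Q$ form the set \cite{Verdu}
\begin{equation}
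\cP(Q)\triangleq\{r\ge0:\ r(A)\le f_Q(A)\text{ for all }A\subseteq[K]\}.
\end{equation}
We use the following standard facts \cite{Edmonds}, \cite{TH}.
The function $f_Q$ is nondecreasing and submodular, i.e., $f_Q(A\cup B)+f_Q(A\cap B)\le f_Q(A)+f_Q(B)$.
Each numbering of the users gives a corner point $r_k=f_Q([k])-f_Q([k-1])$ of $\cP(Q)$, which is attained by successive decoding.
Every point of $\cP(Q)$ is dominated by a convex combination of the corner points.

\begin{problem}\label{prob:main}
Determine
\begin{equation}\label{eq:C}
\C\triangleq\bigcup_{\text{designs }Q}\cP(Q).
\end{equation}
\end{problem}

Note that no convex hull is taken in (\ref{eq:C}).
The rank constraints make the set of designs nonconvex in general, so it is not clear at this point that $\C$ is convex.
Before solving Problem~\ref{prob:main}, we study the scalar system that will turn out to be equivalent.

%=====================================================================
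\section{Rate Region of Layered FDMA System}\label{sec:fdma}
%=====================================================================

In this section, the limits $\bar n_k$ may be any positive real numbers.
Integrals without limits are over $z\in(0,\infty)$.

\subsection{Problem Formulation for Layered FDMA System}

In white noise, an FDMA user that spreads energy $E_k$ over $\xi_k$ of the $N$ dimensions raises their power level from $\sigma^2$ to $z_k=\sigma^2+E_k/\xi_k$.
Its energy and rate are
\begin{equation}\label{eq:flat}
E_k=\int_{\sigma^2}^{z_k}\xi_k\,dz,\qquad
r_k=\xi_k\log\Big(1+\frac{E_k}{\sigma^2\xi_k}\Big)=\int_{\sigma^2}^{z_k}\frac{\xi_k}{z}\,dz .
\end{equation}
The restricted FDMA system of \cite{YC} requires $\xi_k\le\bar n_k$ and $\sum_k\xi_k\le N$, the bandwidth of user $k$ being $\xi_k/(2N)$.
We now let the division of the band depend on $z$.
In colored noise, the number of dimensions available at level $z$ is
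\begin{equation}
M(z)\triangleq\#\{i:\sigma_i^2\le z\}.
\end{equation}

\begin{definition}\label{def:alloc}
An allocation is a tuple $x=(x_k)_k$ of measurable functions on $(0,\infty)$ such that
\begin{subequations}
\begin{gather}
0\le x_k(z)\le\bar n_k\quad\text{and}\quad \sum_{j}x_j(z)\le M(z),\quad\forall k,\forall z,\label{eq:level}\\
\int x_k(z)\,dz\le E_k,\quad\forall k.
\end{gather}
\end{subequations}
Its rates are $\rho_k(x)\triangleq\int x_k(z)z^{-1}dz$.
The layered FDMA region is
\begin{equation}
\cL\triangleq\{r:\ 0\le r\le\rho(x)\text{ for some allocation }x\}.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:compact}
The region $\cL$ is convex and compact.
Multiplying $M$, all $\bar n_k$, and all $E_k$ by a positive constant multiplies $\cL$ by that constant.
\end{lemma}

\begin{IEEEproof}
Convexity and scaling follow from linearity.
The allocations vanish below $\sigma_N^2$ and form a convex subset of $L^2([\sigma_N^2,\infty))^K$.
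This subset is bounded because $\int x_k^2\,dz\le\bar n_kE_k$, and it is closed by Fatou's lemma.
Hence, it is weakly compact.
Since $1/z\in L^2([\sigma_N^2,\infty))$, the map $\rho$ is weakly continuous, and compactness follows.
\end{IEEEproof}

\subsection{Optimal Solution to Layered FDMA System}

Fix weights $\mu_k>0$.
For prices $\beta_k>0$, the marginal utility of user $k$ is $u_k(z)\triangleq\mu_k/z-\beta_k$, as in \cite{TH}.
Let $U_\beta(z)$ be the maximum of $\sum_ku_k(z)x_k(z)$ under (\ref{eq:level}).
It is attained by the following \emph{greedy rule}: serve the users of positive utility in decreasing order of $u_k(z)$, giving each up to $\bar n_k$ dimensions, until the users or the $M(z)$ dimensions run out.

\begin{proposition}\label{prop:weighted}
We have
\begin{equation}\label{eq:dual}
\max_{r\in\cL}\sum_k\mu_kr_k=\min_{\beta\in(0,\infty)^K}\Big\{\sum_k\beta_kE_k+\int U_\beta(z)\,dz\Big\}.
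\end{equation}
An allocation attains the maximum if and only if $\int x_k\,dz=E_k$ for all $k$ and, for some $\beta\in(0,\infty)^K$, it attains $U_\beta(z)$ at almost every $z$.
\end{proposition}

\begin{IEEEproof}
For every allocation and every positive $\beta$,
\[
\sum_k\mu_k\rho_k(x)=\sum_k\beta_k\int x_k\,dz+\int\sum_ku_kx_k\,dz\le\sum_k\beta_kE_k+\int U_\beta\,dz,
\]
with equality exactly under the two stated conditions.
It remains to find $\beta$ for which the right side is at most the maximum in (\ref{eq:dual}).

Denote that maximum by $V(E)$.
The function $V$ is finite, nondecreasing, and concave on $[0,\infty)^K$, so it has a supergradient $\beta\ge0$ at the interior point $E$.
If $x$ is integrable and satisfies (\ref{eq:level}), and $E_k'=\int x_k\,dz$, then $\sum_k\mu_k\rho_k(x)\le V(E')\le V(E)+\sum_k\beta_k(E'_k-E_k)$.
Equivalently,
\begin{equation}\label{eq:super}
\sum_k\beta_kE_k+\int\sum_ku_kx_k\,dz\le V(E).
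\end{equation}
If $\beta_k$ were zero, giving user $k$ alone $\min\{\bar n_k,1\}$ dimensions on $[\sigma_N^2,Z]$ would violate (\ref{eq:super}) for large $Z$.
So all prices are positive.
The output of the greedy rule then has bounded support, and substituting it into (\ref{eq:super}) completes the proof.
\end{IEEEproof}

The greedy rule changes its output only at the levels $\sigma_i^2$, $\mu_k/\beta_k$, and $(\mu_j-\mu_k)/(\beta_j-\beta_k)$.
So (\ref{eq:dual}) is the minimization of an explicit convex function of $K$ variables.

\subsection{Remarks on Optimal Solution}

In the next two remarks, $W=\sigma^2I$.
An allocation is called flat if each $x_k$ equals a constant $\xi_k$ on $[\sigma^2,z_k]$ and vanishes elsewhere, as in (\ref{eq:flat}).

\begin{remark}\label{rem:sum}
Choose $s>0$ so that the numbers $\xi_k=\min\{\bar n_k,E_k/s\}$ sum to $\min\{N,\sum_k\bar n_k\}$.
Then, the flat allocation with these $\xi_k$ maximizes the sum rate over $\cL$.
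\end{remark}

\begin{IEEEproof}
Take $\mu_k=1$ and $\beta_k=1/z_k$, so that $u_k(z)>0$ exactly when $z<z_k$.
We have $z_k\ge\sigma^2+s$, with equality whenever $\xi_k<\bar n_k$.
Above the level $\sigma^2+s$, every user of positive utility thus receives its limit.
Between $\sigma^2$ and $\sigma^2+s$, as many dimensions as possible are used, and only users of least utility fall short of their limits.
Hence, Proposition~\ref{prop:weighted} applies.
\end{IEEEproof}

This is the bandwidth allocation of \cite{YC}, and it explains why no layers are needed there.
For the whole region, they are needed.

\begin{remark}\label{rem:strict}
If $K\ge2$ and $\sum_k\bar n_k>N$, then $\cL$ is strictly larger than the rate region of the restricted FDMA system.
\end{remark}

\begin{IEEEproof}
There are infinitely many $\xi$ with $0<\xi_k<\bar n_k$ and $\sum_k\xi_k=N$, and at most one of them makes all $z_k$ equal.
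Choose one with $z_j>z_k$ for some $j,k$.
Its rate tuple is maximal for FDMA, because each rate in (\ref{eq:flat}) strictly increases with the user's own bandwidth.
In $\cL$, a small part of $x_j$ can be moved from just below $z_j$ to just above $z_k$, where user $k$ has left room.
This increases $\rho_j$ and changes no other rate.
\end{IEEEproof}

%=====================================================================
\section{Capacity Region of Multi-Code CDMA Systems}\label{sec:cdma}
%=====================================================================

We prove $\C=\cL$ in three steps.
First, every design yields allocations.
Second, every allocation yields spectra that meet the rate constraints along any one decoding order.
Third, these spectra are used to steer a single design until it meets all the constraints.

\subsection{Outer Bound by Eigenvalue Counting}

\begin{lemma}\label{lem:converse}
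Every design satisfies $\cP(Q)\subseteq\cL$, whether or not the limits $\bar n_k$ are integers.
\end{lemma}

\begin{IEEEproof}
Number the users arbitrarily, and let $\nu_k(z)$ be the number of eigenvalues of $W+Q_{[k]}$ that exceed $z$.
Put $x_k=\nu_k-\nu_{k-1}$, which is the classical spectral shift function of the perturbation $Q_k$.
Weyl's inequalities give $0\le x_k\le\rank Q_k\le\bar n_k$.
Also, $\sum_kx_k=\nu_K-\nu_0\le N-\nu_0=M$.
Integrating eigenvalue by eigenvalue, we obtain
\[
\int x_k(z)\,dz=\tr Q_k\le E_k,\qquad \int\frac{x_k(z)}z\,dz=f_Q([k])-f_Q([k-1]).
\]
So every corner point of $\cP(Q)$ lies in $\cL$.
Since $\cL$ is convex and closed under lowering rates, it contains $\cP(Q)$.
\end{IEEEproof}

\subsection{Spectra for a Single Decoding Order}

In this subsection and the next, we work with $L$ single-code users, which will later be the virtual users of the multi-code system.
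Fix measurable functions $x_1,\dots,x_L$ with
\begin{equation}\label{eq:virtual}
0\le x_l\le1,\qquad\sum_lx_l\le M,\qquad a_l\triangleq\int x_l\,dz\in(0,\infty),
\end{equation}
and put $r_l=\rho_l(x)$.
Let $\cV$ be the compact set of tuples $v=(v_l)_l$ of vectors in $\mathbb R^N$ with $\|v_l\|^2=a_l$.
We write $f_v$ for $f_Q$ with $Q_l=v_lv_l^\top$.
The next definition and lemmas refer to a numbering of the $L$ users, which may be chosen freely.

\begin{definition}
A pattern is an array $\lambda=(\lambda_i^l)$, $1\le i\le N$, $0\le l\le L$, with $\lambda_i^0=\sigma_i^2$ and, for each $l\ge1$,
\begin{equation}\label{eq:interlace}
\lambda_1^l\ge\lambda_1^{l-1}\ge\lambda_2^l\ge\dots\ge\lambda_N^l\ge\lambda_N^{l-1},\qquad
\sum_i(\lambda_i^l-\lambda_i^{l-1})=a_l .
\end{equation}
It is strict if all these inequalities are strict.
We put $F_l(\lambda)\triangleq\sum_i\log(\lambda_i^l/\sigma_i^2)$.
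\end{definition}

Patterns are the eigensteps of \cite{CFMPS} and \cite{FMP}.
They form a convex set, on which each $F_l$ is concave.
By Weyl's inequalities, the spectra of the matrices $W+\sum_{j\le l}v_jv_j^\top$ form a pattern $\lambda(v)$ for every $v\in\cV$, and $f_v([l])=F_l(\lambda(v))$.

\begin{lemma}\label{lem:pattern}
There is a pattern $\kappa$ with $F_l(\kappa)\ge r([l])$ for all $l$.
\end{lemma}

\begin{IEEEproof}
Let $h_l=N-M+\sum_{j\le l}x_j$, which takes values in $[0,N]$.
Let $\phi_i(y)=\min\{1,\max\{0,y-i+1\}\}$, and define
\begin{equation}\label{eq:kappa}
\kappa_i^l\triangleq\int\phi_i(h_l(z))\,dz .
\end{equation}
Since $h_0(z)=\#\{i:\sigma_i^2>z\}$, the function $\phi_i(h_0(z))$ is the indicator of $z<\sigma_i^2$, and $\kappa_i^0=\sigma_i^2$.
Each $\phi_i$ is nondecreasing, $\phi_{i+1}(y+1)=\phi_i(y)$, and $h_{l-1}\le h_l\le h_{l-1}+1$.
Hence, $\kappa_i^l\ge\kappa_i^{l-1}\ge\kappa_{i+1}^l$.
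Moreover, $\sum_{i=1}^N\phi_i(y)=y$ on $[0,N]$, which gives $\sum_i(\kappa_i^l-\kappa_i^{l-1})=a_l$.
Thus, $\kappa$ is a pattern.

Fix $i$ and $l$, let $\psi(z)=\phi_i(h_l(z))$, and let $\chi$ be the indicator of $z<\kappa_i^l$.
The functions $\psi$ and $\chi$ have the same integral, and both equal $1$ below $\sigma_i^2$.
Since $0\le\psi\le1$, we have $(\psi(z)-\chi(z))(1/z-1/\kappa_i^l)\le0$ for all $z$.
Integration gives
\[
\int\frac{\phi_i(h_l(z))-\phi_i(h_0(z))}{z}\,dz\le\int_{\sigma_i^2}^{\kappa_i^l}\frac{dz}z=\log\frac{\kappa_i^l}{\sigma_i^2}.
\]
Summing over $i$ yields $r([l])=\int(h_l-h_0)z^{-1}dz\le F_l(\kappa)$.
\end{IEEEproof}

The next lemma, a variant of the path lifting in \cite{CMS}, lets us move continuously toward $\kappa$ from a dense set of starting points.

\begin{lemma}\label{lem:lift}
Suppose that $W$ has distinct eigenvalues.
\begin{itemize}
\item[(a)] The tuples $v$ with $\lambda(v)$ strict are dense in $\cV$.
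\item[(b)] If $\lambda(v)$ is strict and $\kappa$ is any pattern, there is a continuous path $v(t)\in\cV$, $0\le t<1$, with $v(0)=v$ and $\lambda(v(t))=(1-t)\lambda(v)+t\kappa$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
See Appendix~A.
\end{IEEEproof}

\subsection{Removal of Time Sharing}

Lemma~\ref{lem:pattern} controls only the sets $[1],\dots,[L]$, and different numberings call for different sequences.
Nevertheless, one choice serves all sets.

\begin{proposition}\label{prop:glue}
There is $v\in\cV$ with $f_v(A)\ge r(A)$ for every $A\subseteq[L]$.
\end{proposition}

The idea is to perturb the constraints so that the most violated ones are nested, and then to improve them together along one path.
Assume for now that $W$ has distinct eigenvalues.
Let $\Gamma=\sum_la_l/\sigma_N^2$, fix $0<\epsilon<\Gamma$, and put $\theta=\epsilon/(4(L+1)\Gamma)<1$.
Define
\begin{equation}
g_v(A)\triangleq f_v(A)-r(A)+\epsilon|A|(L-|A|),\qquad m(v)\triangleq\min_{A\subseteq[L]}g_v(A).
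\end{equation}
Since $g_v(\emptyset)=0$ and $r([L])\le\Gamma$, we have $-\Gamma\le m(v)\le0$.

Two properties of $g_v$ are needed.
First, $|A\cup B|^2+|A\cap B|^2-|A|^2-|B|^2=2|A\setminus B||B\setminus A|$.
So, if neither of $A,B$ contains the other, submodularity of $f_v$ gives
\begin{equation}\label{eq:uncross}
g_v(A\cup B)+g_v(A\cap B)\le g_v(A)+g_v(B)-2\epsilon .
\end{equation}
Second, fix a numbering and take $\kappa$ from Lemma~\ref{lem:pattern}.
Along the path of Lemma~\ref{lem:lift}-(b),
\begin{equation}\label{eq:along}
(1-t)\,g_{v(0)}([l])\le g_{v(t)}([l])\le g_{v(0)}([l])+t\Gamma,\quad\forall l .
\end{equation}
The lower bound follows from the concavity of $F_l$, from $F_l(\kappa)\ge r([l])$, and from $\epsilon l(L-l)\ge0$.
For the upper bound, put $\lambda=\lambda(v(0))$.
The increase of $F_l$ is at most
\[
t\sum_i\frac{\kappa_i^l-\lambda_i^l}{\lambda_i^l}\le t\sum_i\frac{\kappa_i^l-\sigma_i^2}{\sigma_N^2}\le t\Gamma,
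\]
because $\lambda_i^l$ and $\kappa_i^l$ are both at least $\sigma_i^2$.

\begin{lemma}\label{lem:improve}
If $m\triangleq m(v)<0$, then following at most $L+1$ such paths leads to $v'\in\cV$ with $m(v')\ge m'\triangleq(1-\theta/2)m$.
\end{lemma}

\begin{IEEEproof}
Let $\eta=\theta|m|/(2(L+1))\le\theta\Gamma$.
At stage $j\le L+1$, we hold a tuple $v^j\in\cV$ and a family $\cT_j$ of $j$ distinct nonempty subsets of $[L]$ such that
\begin{subequations}\label{eq:inv}
\begin{align}
g_{v^j}(A)&\ge m-j\eta &&\text{for all }A\subseteq[L],\label{eq:inv1}\\
g_{v^j}(A)&\le m+2j\theta\Gamma &&\text{for all }A\in\cT_j.\label{eq:inv2}
\end{align}
\end{subequations}
We start from $v^0=v$ and the empty family.

The members of $\cT_j$ are nested.
Otherwise, (\ref{eq:uncross}) and (\ref{eq:inv}) would give
$\epsilon\le j\eta+2j\theta\Gamma\le3(L+1)\theta\Gamma=3\epsilon/4$.
In particular, $j\le L$.
Number the users so that every member of $\cT_j$ has the form $[l]$.
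By Lemma~\ref{lem:lift}-(a), choose $v(0)$ with a strict pattern and with $|g_{v(0)}(A)-g_{v^j}(A)|\le\eta$ for all $A$.
Follow the path toward the pattern $\kappa$ of this numbering for $0\le t\le\theta$.
There are two cases.

Suppose that $g_{v(t)}(A)>m'$ for all $A\notin\cT_j$ and all $t\in[0,\theta]$.
For $A\in\cT_j$, (\ref{eq:along}) gives
\[
g_{v(\theta)}(A)\ge(1-\theta)\big(m-(j+1)\eta\big)\ge(1-\theta)m-(L+1)\eta=m'.
\]
So $v'=v(\theta)$ is as required.

Otherwise, let $t\in[0,\theta]$ be the first time at which $g_{v(t)}(A^*)\le m'$ for some $A^*\notin\cT_j$.
This set is nonempty because $m'<0$.
Put $v^{j+1}=v(t)$ and $\cT_{j+1}=\cT_j\cup\{A^*\}$.
We verify (\ref{eq:inv}) at stage $j+1$.
For $A\in\cT_j$, (\ref{eq:along}) gives
\[
m-(j+1)\eta\le g_{v(t)}(A)\le m+2j\theta\Gamma+\eta+\theta\Gamma\le m+2(j+1)\theta\Gamma .
\]
For $A\notin\cT_j$, we have $g_{v(t)}(A)\ge m-(j+1)\eta$ if $t=0$, and $g_{v(t)}(A)\ge m'>m$ by continuity if $t>0$.
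Finally, $g_{v(t)}(A^*)\le m'\le m+\theta\Gamma$.

Since stage $L+1$ cannot be reached, the first case occurs at one of the stages $0,\dots,L$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:glue}]
Suppose first that $W$ has distinct eigenvalues.
From any starting point, at most $\lceil(2/\theta)\log(\Gamma/\epsilon)\rceil$ applications of Lemma~\ref{lem:improve} give $m(v)\ge-\epsilon$, and hence
\begin{equation}\label{eq:approx}
f_v(A)\ge r(A)-\epsilon(1+L^2/4),\quad\forall A\subseteq[L].
\end{equation}
Let $\epsilon\to0$ and take a limit point in the compact set $\cV$.

For general $W$, keep its eigenvectors and replace $\sigma_i^2$ by $\sigma_i^2-i\delta$ with a small $\delta>0$.
The eigenvalues become distinct, and $M$ can only increase.
So (\ref{eq:virtual}) still holds, with the same $a_l$ and $r_l$.
Apply the first part, let $\delta\to0$, and again take a limit point in $\cV$.
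\end{IEEEproof}

The proof is an iterative construction.
It reaches the accuracy (\ref{eq:approx}) after a number of paths that is polynomial in $L$ and $\Gamma/\epsilon$.

\subsection{Optimal System and Its Properties}

We can now state the main result.

\begin{theorem}\label{thm:main}
For all $K$ and $N$, all powers $p_k>0$, all positive integers $\bar n_k$, and every positive definite noise covariance $W$,
\begin{equation}
\C=\cL .
\end{equation}
In particular, $\C$ is convex, and its maximum weighted sum rate is given by (\ref{eq:dual}).
Every point of $\C$ is supported by one fixed set of real sequences, with user $k$ sending $\bar n_k$ independent streams of equal power $p_k/\bar n_k$.
\end{theorem}

\begin{IEEEproof}
Lemma~\ref{lem:converse} gives $\C\subseteq\cL$.
Conversely, let $x$ be an allocation.
Set aside the users with $\int x_k\,dz=0$, whose rates are zero.
Replace each remaining user $k$ by $\bar n_k$ virtual users, each with the function $x_k/\bar n_k$.
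These functions satisfy (\ref{eq:virtual}).
Take $v$ from Proposition~\ref{prop:glue}, and let $Q_k$ be the sum of $v_lv_l^\top$ over the virtual users of $k$.
Then, $Q$ is a design.
The inequality of the proposition, for the set of all virtual users belonging to $A\subseteq[K]$, reads $f_Q(A)\ge\sum_{k\in A}\rho_k(x)$.
Thus, $\rho(x)\in\cP(Q)$.

The streams of user $k$ have a common energy of at most $E_k/\bar n_k$.
Raising it to $E_k/\bar n_k$, and giving the users set aside arbitrary sequences at full power, can only increase $f_Q$.
\end{IEEEproof}

With Remark~\ref{rem:sum}, Theorem~\ref{thm:main} recovers \cite[Theorem~1]{YC}.
Taking the union over power profiles of a given sum yields the region under a total power constraint, which is the setting of \cite{Guess}.

If only a weighted sum rate is to be maximized, no iteration is needed.
Number the users in nonincreasing order of their weights, split an optimal allocation into virtual users, and form $\kappa$ by (\ref{eq:kappa}).
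By \cite[Proposition~1]{SP}, any spectrum that interlaces that of a real symmetric matrix as in (\ref{eq:interlace}) is obtained by adding $v_lv_l^\top$ for a suitable real vector $v_l$.
So $\kappa$ is realized in $L$ steps.
Summation by parts in $F_l(\kappa)\ge r([l])$ shows that the resulting corner point is optimal.

\subsection{Extension to Dimension-Limited and Symbol-Asynchronous Systems}

A system might use long or time-varying sequences, or trade power and codes between symbol intervals.
The following definition covers all of these.
It limits only the power and what Massey \cite{Massey} calls the Shannon bandwidth of each user.

\begin{definition}
A dimension-limited code of length $T$ and rates $r$ gives user $k$ a list of $\exp(Tr_k/2)$ equiprobable codewords in $\mathbb R^{TN}$.
They have average energy at most $TE_k$ and span a subspace of dimension at most $T\bar n_k$.
A tuple is achievable if it is the limit of the rates of such codes with $T\to\infty$ and average error probability tending to zero.
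\end{definition}

\begin{theorem}\label{thm:dim}
For all real $\bar n_k>0$, the set of tuples achievable by dimension-limited codes is $\cL$.
\end{theorem}

\begin{IEEEproof}
Consider a code with error probability $P_e$, and let $Q_k$ be the covariance matrix of the codeword of user $k$.
Then, $Q$ is a design in dimension $TN$ for the limits $T\bar n_k$, the energies $TE_k$, and the noise covariance $I_T\otimes W$, whose counting function is $TM$.
Fano's inequality and the Gaussian maximum entropy bound give
\begin{equation}\label{eq:fano}
(1-P_e)\,T\,r(A)-2\log2\le f_Q(A),\quad\forall A\subseteq[K].
\end{equation}
Put $r_k'=\max\{0,(1-P_e)r_k-(2\log2)/T\}$.
Applying (\ref{eq:fano}) to $\{k\in A:r'_k>0\}$ gives $Tr'(A)\le f_Q(A)$.
By Lemmas~\ref{lem:converse} and~\ref{lem:compact}, $Tr'\in T\cL$.
Since $\cL$ is closed, it contains every achievable tuple.

Conversely, let $x$ be an allocation.
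Treat $J$ symbol intervals as one, and allow user $k$ to use $\lfloor J\bar n_k\rfloor$ sequences of length $JN$.
With $c_J=\min_k\lfloor J\bar n_k\rfloor/(J\bar n_k)$, the tuple $c_JJx$ is an allocation for this system.
By Theorem~\ref{thm:main}, $c_J\rho(x)$ is achievable for large $J$.
The achievable tuples form a closed set and $c_J\to1$, so $\rho(x)$ is achievable.
\end{IEEEproof}

For integer limits, therefore, no dimension-limited code improves on fixed sequences of length $N$.
We next ask whether two other classes of codes, both optimal for the sum rate in white noise, also attain $\cL$.

In a \emph{symbol-asynchronous} code with delays $\tau_k\in\{0,\dots,N-1\}$, user $k$ modulates its $\bar n_k$ sequences of length $N$ in $T-1$ consecutive intervals that begin after $\tau_k$ chips.
The sequences may depend on $T$, and the data symbols may be coded arbitrarily.
The maximum sum rate does not depend on the delays \cite{LUE}, \cite[Theorem~7]{YC}.

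In a \emph{common-basis} code, the codewords of user $k$ are combinations of at most $T\bar n_k$ members of one orthonormal basis of $\mathbb R^{TN}$.
Different users may share members.
This class includes FDMA, time division, and overlapping multi-carrier schemes.

\begin{theorem}\label{thm:async}
Let $N=2$, $K=4$, $W=I$, $\bar n_k=1$ for all $k$, and $E=(2,2,4,2)$.
The tuple
\begin{equation}
r^\circ=\big(\log3,\ \log\tfrac83,\ \log3,\ \log\tfrac32\big)
\end{equation}
is a sum-rate optimal extreme point of $\C$.
It is achievable neither by symbol-asynchronous codes with delays $(0,1,0,1)$ nor by common-basis codes.
\end{theorem}

\begin{IEEEproof}
See Appendix~B.
\end{IEEEproof}

By Theorem~\ref{thm:dim}, the regions of both classes lie in $\C$.
Since $r^\circ$ is extreme, even their convex hulls are strictly smaller than $\C$ in this example.

%=====================================================================
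\section{Numerical Results and Discussions}\label{sec:num}
%=====================================================================

We use the system of Theorem~\ref{thm:async} to find the largest rate that can be given to all four users at once.
Fix $2<a<4$.
Give users $1$, $2$, and $4$ the utility $\mu\,(1/z-1/(8-a))$ and user $3$ the utility $\mu_3(1/z-1/(a+4))$.
Choose the positive weights so that the two utilities agree at $z=a$, which forces $\mu>\mu_3$.
The greedy rule gives the three weak users two dimensions on $[1,a]$ and one on $[a,8-a]$, which we divide equally among them.
It gives user $3$ one dimension on $[a,a+4]$.
All energies are used exactly.
By Proposition~\ref{prop:weighted}, the curve
\begin{equation}
r_1=r_2=r_4=\tfrac13\log\big(a(8-a)\big),\qquad r_3=\log(1+4/a)
\end{equation}
consists of maximal points of $\C$.
The four rates agree when $a(8-a)=(1+4/a)^3$, i.e., at $a\approx2.780$.
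Table~\ref{tab} compares this point with others.

\begin{table}[ht]
\centering
\caption{Normalized Rates for $N=2$, $W=I$, and $E=(2,2,4,2)$}\label{tab}
\begin{tabular}{lccccc}
\hline
Operating point & $r_1$ & $r_2$ & $r_3$ & $r_4$ & Sum\\
\hline
FDMA, maximum sum rate & 0.717 & 0.717 & 1.433 & 0.717 & 3.58\\
CDMA, the point $r^\circ$ & 1.099 & 0.981 & 1.099 & 0.405 & 3.58\\
FDMA, maximum equal rate & 0.849 & 0.849 & 0.849 & 0.849 & 3.40\\
CDMA, maximum equal rate & 0.892 & 0.892 & 0.892 & 0.892 & 3.57\\
\hline
\end{tabular}
\end{table}

The last row is supported by the single design $Q_k=v_kv_k^\top$ with
\[
v_1=(\sqrt2,0)^\top,\qquad v_2,v_4=\Big(\sqrt{\tfrac{5-a}2},\ \pm\sqrt{\tfrac{a-1}2}\Big)^\top,\qquad v_3=(0,2)^\top .
\]
Indeed, the constraints for $\{1,2,4\}$ and for all four users hold with equality.
A single weak user has $\det(I+Q_A)=3$, against the required $2.44$.
A pair of weak users has at least $a+4\approx6.78$, against the required $5.95$.
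The other constraints, which involve user $3$, then follow from submodularity.

%=====================================================================
\section{Conclusions and Future Work}\label{sec:con}
%=====================================================================

We have shown that the capacity region of a synchronous multi-code CDMA system with individual power constraints is that of a layered restricted FDMA system, in white or colored noise.
Each of its points is attained by fixed sequences, and no code with the same powers and signal dimensions exceeds it.

For a symbol-asynchronous system, this region is an outer bound that is not always tight.
We have not determined the exact region for a given delay profile.
Another open direction is the case of user-dependent channel matrices, where the trace of the received covariance no longer measures the transmitted power.

%=====================================================================
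\section*{Appendix}
%=====================================================================

\subsection*{A. Proof of Lemma~\ref{lem:lift}}

Let $B$ be real symmetric with eigenvalues $\alpha_1>\dots>\alpha_N$ and orthonormal eigenvectors $q_i$, and let $c=\sum_ic_iq_i$.
The characteristic polynomial $P(z)=\det(zI-B-cc^\top)$ satisfies
\begin{equation}\label{eq:secular}
P(\alpha_i)=-c_i^2\prod_{j\ne i}(\alpha_i-\alpha_j),\quad i=1,\dots,N .
\end{equation}
If all $c_i\ne0$, then no $\alpha_i$ is a root of $P$.
The interlacing given by Weyl's inequalities is then strict, and $B+cc^\top$ again has distinct eigenvalues.
To prove (a), perturb $v_1,\dots,v_L$ in turn on their spheres, so that $v_l$ is not orthogonal to any eigenvector of $W+\sum_{j<l}v_jv_j^\top$.
Arbitrarily small perturbations suffice.

Conversely, suppose that $\gamma_1>\alpha_1>\gamma_2>\dots>\gamma_N>\alpha_N$.
A monic polynomial of degree $N$ is determined by its values at $N$ points.
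So, by (\ref{eq:secular}), $B+cc^\top$ has eigenvalues $\gamma_i$ if and only if
\begin{equation}\label{eq:coords}
c_i^2=-\frac{\prod_j(\alpha_i-\gamma_j)}{\prod_{j\ne i}(\alpha_i-\alpha_j)},\quad i=1,\dots,N .
\end{equation}
The numerator and the denominator have signs $(-1)^i$ and $(-1)^{i-1}$, so the right side is positive.

To prove (b), note that $\lambda(t)=(1-t)\lambda(v)+t\kappa$ is strict for $0\le t<1$.
Suppose that $v_1(t),\dots,v_{l-1}(t)$ have been constructed.
The matrix $B(t)=W+\sum_{j<l}v_j(t)v_j(t)^\top$ is continuous in $t$ and has the distinct eigenvalues $\lambda_i^{l-1}(t)$.
It therefore has a continuous orthonormal eigenbasis $q_i(t)$ on the interval $[0,1)$.
Define $c_i(t)$ by (\ref{eq:coords}) with $\alpha=\lambda^{l-1}(t)$ and $\gamma=\lambda^l(t)$, giving it the constant sign of $q_i(0)^\top v_l$.
Then, $v_l(t)=\sum_ic_i(t)q_i(t)$ is continuous, starts at $v_l$, and produces the spectrum $\lambda^l(t)$.
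Taking traces shows that $\|v_l(t)\|^2=a_l$.
Induction on $l$ completes the proof.

\subsection*{B. Proof of Theorem~\ref{thm:async}}

\emph{The synchronous system.}
Take $Q_k=v_kv_k^\top$ with $v_1,v_2=(\sqrt{3/2},\pm\sqrt{1/2})^\top$, $v_3=(0,2)^\top$, and $v_4=(\sqrt2,0)^\top$.
The determinants of $I+Q_{[k]}$ for $k=1,2,3,4$ are $3,8,24,36$.
So $r^\circ$ is a corner point of $\cP(Q)$.

For any design, $\det(I+Q_{[4]})\le36$, with equality only if $I+Q_{[4]}=6I$ and all energies are used.
In that case, $\det(I+Q_{[3]})=\det(6I-Q_4)=24$.
Moreover, $I+Q_{[2]}=6I-Q_3-Q_4$ has trace $6$ and an eigenvalue of at most $2$, so its determinant is at most $8$.
Finally, $\det(I+Q_1)\le3$.
Thus, $r^\circ$ is the unique lexicographic maximizer of $(r([4]),r([3]),r([2]),r_1)$ over $\C$.
It is therefore sum-rate optimal and extreme.

\emph{Structure of codes that achieve $r^\circ$.}
Suppose that a sequence of codes from either class achieves $r^\circ$.
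Let $Q_k$ now be the $2T$-by-$2T$ covariance of the codeword of user $k$.
Let $\Pi_k$ be the orthogonal projection onto the span of its shifted sequences or of its basis members.
In the second class, we may assume that each user has exactly $T$ members.
Then, $\Pi_k$ has rank $T-1$ or $T$, and $Q_k=\Pi_kQ_k\Pi_k$.
By (\ref{eq:fano}),
\begin{equation}\label{eq:near}
\log\det(I+Q_A)\ge Tr^\circ(A)-o(T),\quad\forall A\subseteq[4].
\end{equation}

Write $X\approx Y$ if $X-Y$ has trace norm $o(T)$.
This relation is preserved under multiplication by matrices of bounded operator norm.
If $B$ is positive definite of size $d\le2T$, then
\begin{equation}\label{eq:stable}
\tr B\le d+o(T)\ \text{ and }\ \log\det B\ge-o(T)\quad\Longrightarrow\quad B\approx I .
\end{equation}
Indeed, for each $\delta>0$ there is $C_\delta$ with $|y-1|\le\delta+C_\delta(y-1-\log y)$ for all $y>0$, and we sum this over the eigenvalues of $B$.

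We apply (\ref{eq:stable}) three times, obtaining its second hypothesis from (\ref{eq:near}).
With $B=(I+Q_{[4]})/6$, we get $Q_{[4]}\approx5I$, and hence $\tr Q_3=4T-o(T)$.
With $B=(I+Q_1)/3$ restricted to the range of $\Pi_1$, we get $Q_1\approx2\Pi_1$.
Next, let $D=4I-2\Pi_3$, so that $D^{-1}=(I+\Pi_3)/4$ and $\log\det D=T\log8+O(1)$.
Since $I+Q_{[2]}\approx6I-Q_3-Q_4$, we have $\tr(\Pi_3(I+Q_{[2]}))\le2T+o(T)$.
Together with $\tr(I+Q_{[2]})\le6T$, this gives $\tr(D^{-1}(I+Q_{[2]}))\le2T+o(T)$.
With $B=D^{-1/2}(I+Q_{[2]})D^{-1/2}$, we thus get $I+Q_{[2]}\approx D$.

Combining the three relations,
\[
Q_2\approx H\triangleq3I-2\Pi_1-2\Pi_3,\qquad Q_3+Q_4\approx2I+2\Pi_3 .
\]
Multiply the first on the right by $I-\Pi_2$.
Multiply the second on the left by $I-\Pi_3$ and on the right by $I-\Pi_4$.
The results are
\begin{equation}\label{eq:rigid}
H(I-\Pi_2)\approx0,\qquad (I-\Pi_3)(I-\Pi_4)\approx0 .
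\end{equation}

\emph{Common-basis codes.}
All $\Pi_k$ are diagonal in the common basis, and the diagonal entries of $H$ are odd integers.
So $H(I-\Pi_2)$ has trace norm at least $T$, which contradicts (\ref{eq:rigid}).

\emph{Symbol-asynchronous codes.}
Let $s_k=(b_k,c_k)^\top$ be the sequence of user $k$, scaled to unit norm.
For $1\le j\le T-1$, its $j$th shift occupies chips $(2j-1,2j)$ if $k\in\{1,3\}$ and chips $(2j,2j+1)$ if $k\in\{2,4\}$.
Pass to a subsequence along which every $s_k$ converges, and replace $s_k$ by its limit.
This changes $\Pi_k$ by $o(1)$ in operator norm, so (\ref{eq:rigid}) still holds.

We have
\[
\tr\big((I-\Pi_3)(I-\Pi_4)\big)=T(c_3^2b_4^2+b_3^2c_4^2)+O(1).
\]
By (\ref{eq:rigid}), $c_3b_4=b_3c_4=0$.
Since $s_4\ne0$, this forces $b_3c_3=0$.
On each pair of chips $(2j-1,2j)$ with $j\le T-1$, the block diagonal matrix $H$ acts as $G=3I-2s_1s_1^\top-2s_3s_3^\top$.
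If $b_1c_1\neq0$, the off-diagonal entries of $G$ are nonzero.
Otherwise, its diagonal entries are odd integers.
In both cases, each column of $G$ has norm at least some $\gamma>0$.

For $1\le j\le T-2$, let $y_j$ have entries $(c_2,-b_2)$ on chips $(2j,2j+1)$ and zeros elsewhere.
These vectors are orthonormal, and $\Pi_2y_j=0$.
The two chips of $y_j$ lie in different blocks of $H$, so $\|Hy_j\|\ge\gamma$.
Hence, the squared Frobenius norm of $H(I-\Pi_2)$ is at least $\gamma^2(T-2)$.
But it is at most the product of the operator norm and the trace norm, which is $o(T)$ by (\ref{eq:rigid}).
This contradiction completes the proof.

\end{document}
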